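\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\m}{\mathbf m}
\newcommand{\res}[2]{#1{\restriction}_{#2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title[Maximum size of finite irreducible matrix monoids]{The maximum size of finite irreducible monoids of rational matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite irreducible semigroup of $n\times n$ rational matrices has at most $3^{n^2}$ elements, and there are examples with $3^{\lfloor n^2/4\rfloor}$ elements. We prove that the maximum is $3^{n^2/4}n^{n/2+o(n)}$. For aperiodic semigroups it is $2^{n^2/4}n^{n/2+o(n)}$, and for semigroups without the zero matrix it is $2^{n^2/4+O(n\log^4n)}$. We also show that the largest transition monoid of an unambiguous automaton with $n$ states has $2^{n^2/4}n^{n/2+o(n)}$ elements.
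\end{abstract}
\maketitle

\section{Introduction}
Finite monoids of rational matrices have been studied for more than sixty years, largely because of their role in automata theory. They are the transition monoids of minimal weighted automata that take finitely many values, and they include the transition monoids of deterministic and unambiguous automata~\cite{Sch,BR}. Bounds on their size underlie algorithms for the finiteness problem~\cite{MS,Bum,AGLSW}, and they have been applied to matrix mortality and the \v Cern\'y--Pin conjecture~\cite{AS}. Arguments of this kind usually pass to composition factors, so the basic case is that of an \emph{irreducible} monoid, one for which $\Q^n$ is a simple module. Some such hypothesis is needed, since there are arbitrarily large finite semigroups of nilpotent $2\times 2$ matrices.

Let $s(n)$ be the largest size of a finite irreducible semigroup of $n\times n$ rational matrices. The corresponding problem for groups goes back to Minkowski, and the answer is $2^nn!$ for large $n$~\cite{Fri}. For semigroups, a trace argument of Sch\"utzenberger from 1962 gives $s(n)\leq(2n+1)^{n^2}$; see~\cite{Sch,BR}. Recently Kiefer and Ryzhikov~\cite{KR} proved that
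\[3^{\lfloor n^2/4\rfloor}\leq s(n)\leq 3^{n^2},\]
and Steinberg~\cite{St26} found a short proof of the upper bound by reduction modulo $3$. For aperiodic irreducible semigroups the maximum $s_{\mathrm{ap}}(n)$ lies between $2^{\lfloor n^2/4\rfloor}$ and $2^{n^2}$~\cite{AS,KR}. For irreducible semigroups not containing the zero matrix, the maximum $s_0(n)$ lies between $2^{\Omega(n^2)}$ and $3^{n^2}$~\cite{KR}. In all three cases the constant in the exponent has remained open.

In this paper we determine the three constants and, in the first two cases, the next term as well. We prove that
\begin{align*}
\log s(n)&=\tfrac14n^2\log 3+\tfrac12n\log n+O\bigl(n(\log\log n)^4\bigr),\\
\log s_{\mathrm{ap}}(n)&=\tfrac14n^2\log 2+\tfrac12n\log n+O\bigl(n(\log\log n)^4\bigr),\\
\log s_0(n)&=\tfrac14n^2\log 2+O(n\log^4n).
\end{align*}
The first two formulas also give the largest size of an arbitrary semigroup of matrices with entries in $\{0,\pm1\}$ and in $\{0,1\}$, respectively. Monoids of the latter kind are the transition monoids of unambiguous automata.

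Our starting point is the way Shahzamanian and Steinberg~\cite[Theorem~3.4]{SS} decide whether the augmentation module of a transformation monoid is simple. They look only at the least $\mathscr J$-class that does not annihilate the module. Its maximal subgroup must act irreducibly, its images must form a connected graph, and its kernel classes must have an incidence matrix of full rank. We use the same three pieces of data for counting. When irreducibility is given, the images and kernels supply coordinates on the monoid, and the maximal subgroup limits the values of each coordinate. Such coordinates come from classical semigroup representation theory, and they also underlie the upper bound in~\cite{KR}. What is new here is that, up to a small error, only a quarter of the coordinates can vary freely. We prove this by applying the reverse Minkowski theorem of Regev and Stephens-Davidowitz~\cite{RS} to lattices built from the monoid and from its images and kernels.

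Section~2 collects what we need about simple modules, entropy and lattices. Section~3 proves the upper bounds that give the leading terms, and Section~4 gives matching examples. The last section treats monoids whose apex has rank one and determines the second term.

\section{Preliminaries}
Logarithms are natural, and all implied constants are absolute. Adjoining the identity matrix preserves each property of semigroups considered above, so we work with monoids.

\subsection{Monoids and simple modules}
Put $V=\Q^n$, and regard the elements of $V^*$ as row vectors. Let $W$ be a subspace of $V$. We write $x/W$ for the image of a vector $x$ in $V/W$, and $\res yW$ for the restriction of a form $y$ to $W$. For $m\in\End(V)$, the maps $m/W\colon V\to V/W$ and $\res mW\colon W\to V$ are defined likewise. The same notation is applied to sets.

Let $M\leq\End(V)$ be a finite monoid. The non-zero eigenvalues of its elements are roots of unity, so their traces are integers. For an idempotent $e$, the group of units of $eMe$ is denoted by $G_e$. The monoid is \emph{aperiodic} if all these groups are trivial.

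Suppose that $M$ is irreducible. By~\cite[Theorem~5.5]{Book}, the simple module $V$ has an \emph{apex}. This is an idempotent $e\neq 0$ with $eMe\subseteq G_e\cup\{0\}$, and $eV$ is then a simple $\Q G_e$-module. In particular, $\rk e=1$ if $M$ is aperiodic. Moreover,
\begin{equation}\label{span}
\sum_{m\in M}\im(me)=V\qquad\text{and}\qquad\bigcap_{m\in M}\ker(em)=0,
\end{equation}
because both subspaces are invariant, the first is non-zero and the second is proper. These equalities correspond to the connectivity and full rank conditions of~\cite{SS}.

\subsection{Finite groups of rational matrices}
Let $\gamma(d)$ be the largest order of a finite subgroup of $\mathrm{GL}_d(\Q)$. It is classical that $\gamma(1)=2$, $\gamma(2)=12$, $\gamma(3)=48$ and $\gamma(d)\leq(2d)!$; see~\cite{KP,New}. Checking $d=2,3,4$, and then using $(2d+1)(2d+2)\leq1.99^{2d+1}$ for $d\geq4$, we obtain
\begin{equation}\label{groups}
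\gamma(d)+1\leq1.99^{d^2}\qquad(d\geq2).
\end{equation}

\subsection{Entropy}
All random variables take finitely many values, and $H$ denotes Shannon entropy. We use the chain rule, subadditivity, and the fact that conditioning does not increase entropy. We also use Gibbs' inequality: if $z$ takes values in a countable set $A$, then $H(z)\leq\EE\,\psi(z)+\log\sum_{a\in A}\exp(-\psi(a))$ for every $\psi\colon A\to\RR$. See~\cite{CT} for these facts.

\subsection{Lattices}
Let $\Gamma$ be a lattice in a Euclidean space, and let $\tau>0$. If $N$ is a primitive sublattice, then $\Gamma/N$ is a lattice for the quotient norm, and $\det\Gamma=\det N\det(\Gamma/N)$. The zero lattice has determinant $1$.

Call $\Gamma$ \emph{$\tau$-sparse} if $\det N\geq\tau^{\rk N}$ for every sublattice $N$. Call it \emph{$\tau$-dense} if $\det(\Gamma/N)\leq\tau^{\rk(\Gamma/N)}$ for every primitive sublattice $N$. The primitive sublattices of $\Gamma^*$ are the duals of the quotients of $\Gamma$, so the dual of a $\tau$-dense lattice is $\tau^{-1}$-sparse. Every lattice $\Gamma$ has a primitive sublattice $N$ such that
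\begin{equation}\label{HN}
N\text{ is $\tau$-dense and }\Gamma/N\text{ is $\tau$-sparse}.
\end{equation}
Indeed, one takes $N$ minimizing $\tau^{-\rk N}\det N$. This is a step of the canonical filtration~\cite{Gra}.

\begin{thm}[{\cite[Theorem~1.2]{RS}}]\label{RM}
If $\Gamma$ is a $1$-sparse lattice of rank $d$ and $t=10(\log d+2)$, then $\sum_{v\in\Gamma}\exp(-\pi t^2|v|^2)\leq3/2$.
\end{thm}

For $d\geq1$, put $\lambda(d)=600\pi(\log d+2)^2$.

\begin{cor}\label{ent}
If $z$ is a random element of a $\tau$-sparse lattice of rank at most $d$, then $H(z)\leq\lambda(d)\tau^{-2}\,\EE|z|^2+1/64$.
\end{cor}

\begin{proof}
By Theorem~\ref{RM}, the numbers $\exp(-\lambda(d)|v|^2/6\tau^2)$ with $v\neq0$ have sum at most $1/2$. Hence their sixth powers have sum at most $1/64$. Now apply Gibbs' inequality with $\psi(v)=\lambda(d)|v|^2/\tau^2$.
\end{proof}

\section{The size of irreducible monoids}
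In this section $M\leq\End(V)$ is a finite irreducible monoid with apex $e$, unless stated otherwise. Define
\[
c(M)=\begin{cases}
1.99&\text{if no two elements of $eMe$ differ by a matrix of rank one};\\
3&\text{if $\rk e=1$ and $eMe=\{0,e,-e\}$};\\
2&\text{otherwise}.
\end{cases}
\]
Note that $c(M)\leq2$ if $M$ is aperiodic or $0\notin M$.

The first lemma is a relative version of the count of Kiefer and Ryzhikov~\cite{KR}, who encode a matrix by an array of elements of $G_e\cup\{0\}$.

\begin{lem}\label{block}
Let $U,U'$ be subspaces of $V$. Let $F\subseteq M$ be such that every difference of two elements of $F$ has image in $U$ and vanishes on $U'$. Then $|F|\leq c(M)^{\dim U\codim U'}$.
\end{lem}

\begin{proof}
By~\eqref{span}, we can choose maps $p_i\colon eV\to V$ of the form $\res m{eV}$, and maps $q_j\colon V\to eV$ of the form $em$, with the following properties. The chain $A_0=U'$, $A_i=A_{i-1}+\im p_i$ increases strictly to $V$. The chain $B_0=U$, $B_j=B_{j-1}\cap\ker q_j$ decreases strictly to $0$. Put $a_i=\dim A_i/A_{i-1}$ and $b_j=\dim B_{j-1}/B_j$, so that $\sum a_i=\codim U'$ and $\sum b_j=\dim U$.

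An element $m\in F$ is determined by the maps $q_jmp_i$, which belong to $eMe$ acting on $eV$. Order the pairs $(i,j)$ lexicographically. Fix the values of $q_{j'}mp_{i'}$ for all pairs before $(i,j)$, and let $\Sigma$ be the set of values that remain possible for $q_jmp_i$. It suffices to prove that $|\Sigma|\leq c(M)^{a_ib_j}$.

Let $z$ be the difference of two elements of $F$ with the fixed values. Then $z$ vanishes on $A_{i-1}$, and $zp_i$ has image in $B_{j-1}$. Hence all differences of elements of $\Sigma$ vanish on $E=p_i^{-1}(A_{i-1})$, which has codimension $a_i$ in $eV$. They also have image in $E'=q_j(B_{j-1})$, which has dimension $b_j$.

Suppose that $g\in\Sigma\cap G_e$. Then $g^{-1}(\Sigma\cap G_e)$ lies in the subgroup of $G_e$ fixing $E$ pointwise. This subgroup acts faithfully on $eV/E$, because a unipotent matrix of finite order is trivial. Similarly, $(\Sigma\cap G_e)g^{-1}$ lies in the subgroup $\{h\mid(h-1)eV\subseteq E'\}$, which acts faithfully on $E'$. Thus $|\Sigma\cap G_e|\leq\gamma(d)$, where $d=\min(a_i,b_j)$.

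If $d\geq2$, then we are done by~\eqref{groups}. If $d=1$, then distinct elements of $\Sigma$ differ by a matrix of rank one, so $|\Sigma|\leq1$ when $c(M)=1.99$. In any case $|\Sigma|\leq3$. Equality forces $0\in\Sigma$, whence $\rk e=1$ and $eMe=\{0,e,-e\}$. Therefore $|\Sigma|\leq c(M)$.
\end{proof}

The next lemma is a standard consequence of John's theorem.

\begin{lem}\label{john}
There is a norm on $\RR^n$ for which every element of $M$ has operator norm at most $1$. There is also an inner product on $\RR^n$ for which every element of $M$ has Hilbert--Schmidt norm at most $\sqrt n$.
\end{lem}

\begin{proof}
Let $K$ be the convex hull of the images of the unit ball under $M$. It is a symmetric convex body with $MK\subseteq K$, which proves the first claim. Take the inner product whose unit ball is the ellipsoid of least volume containing $K$. By John's theorem~\cite{Ball}, there are unit vectors $u_i\in K$ and weights $w_i>0$ such that $\sum w_i\langle u_i,\cdot\rangle u_i$ is the identity. Then $\sum w_i=n$ and $\|m\|_{\mathrm{HS}}^2=\sum w_i|mu_i|^2\leq n$.
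\end{proof}

These two lemmas already give the constant $1/4$.

\begin{prop}\label{crude}
We have $\log|M|\leq\frac14n^2\log c(M)+O(n^{3/2}\lambda(n^2))$.
\end{prop}

\begin{proof}
The ring $L=\Z M\subseteq\End(V)$ is a lattice of rank at most $n^2$ for the Hilbert--Schmidt norm $\|\cdot\|$ of Lemma~\ref{john}. Put $\tau^2=1/(2\sqrt n)$ and choose $N\subseteq L$ as in~\eqref{HN}. We claim that $ab=0$ for all $a,b\in N$.

Fix $m\in M$. The bilinear form $\beta(a,b)=\tr(abm)$ on $N$ takes integer values, and $|\beta(a,b)|\leq\sqrt n\,\|a\|\|b\|$. Let $N'$ and $N''$ be its left and right kernels, and let $j$ be its rank. The induced pairing of $N/N'$ with $N/N''$ satisfies the same bound, and its matrix with respect to lattice bases is a non-singular integer matrix. Therefore
\[1\leq n^{j/2}\det(N/N')\det(N/N'')\leq(\sqrt n\,\tau^2)^j=2^{-j},\]
and so $j=0$. It follows that $ab$ belongs to the ideal
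\[\{z\in\Q M\mid\tr(zw)=0\text{ for all }w\in\Q M\}\]
of the algebra $\Q M\subseteq\End(V)$. This ideal consists of nilpotent matrices, so it annihilates the simple module $V$. This proves the claim.

Put $U=\sum_{a\in N}\im a$. Every element of $N$ has image in $U$ and vanishes on $U$. By Lemma~\ref{block}, each coset of $N$ contains at most $c(M)^{n^2/4}$ elements of $M$. Finally, apply Corollary~\ref{ent} to the uniform distribution on the image of $M$ in $L/N$. It shows that the logarithm of the number of cosets meeting $M$ is at most $2n^{3/2}\lambda(n^2)+1/64$.
\end{proof}

To reduce the error term, we work with the images and kernels themselves. Let $T\subseteq\{0,\pm1,\pm2\}$. A \emph{$T$-frame} for a monoid $M\leq\End(V)$ is a pair of finite spanning sets $X\subseteq V$ and $Y\subseteq V^*$ such that $MX\subseteq X$, $YM\subseteq Y$, and $y(x)\in T$ for all $x\in X$ and $y\in Y$. The matrix $(y(x))$ takes the place of the incidence matrix of~\cite{SS}.

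\begin{lem}\label{frame}
If $c(M)\geq2$, then $M$ has a $\{0,\pm1,\pm2\}$-frame. If $\rk e=1$, then $M$ has a $\{0,\pm1\}$-frame. If $M$ is aperiodic, then it has a $\{0,1\}$-frame.
\end{lem}

\begin{proof}
Let $z=vf$ be a matrix of rank one, with $v\in V$ and $f\in V^*$. Put $X=Mv$ and $Y=fM$. These sets are invariant, and they span by irreducibility. The values $y(x)$ are the numbers $fmv=\tr(zm)$ with $m\in M$.

If $c(M)\geq2$, then take $z=g-g'$ with $g,g'\in eMe$. Now $fmv$ is an integer and an eigenvalue of $gm-g'm$, so $|fmv|\leq2$ by Lemma~\ref{john}. If $\rk e=1$, then take $z=e$ and note that $(fmv)e=eme\in G_e\cup\{0\}$. Here $G_e\subseteq\{e,-e\}$, and $G_e=\{e\}$ in the aperiodic case.
\end{proof}

The next two lemmas do not use irreducibility. The first says that if a random vector of $X$ has substantial entropy in every quotient of a subspace, then $Y$ has few restrictions to that subspace.

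\begin{lem}\label{spread}
Let $X\subseteq V$ and $Y\subseteq V^*$ be finite sets such that all values $y(x)$ lie in $\{0,\pm1,\pm2\}$. Let $\xi\in X$ and $\eta\in Y$ be random elements, and let $P\subseteq W$ be subspaces with $\dim W/P\leq d$. Suppose that
\[H(\xi/Z)\geq H(\xi/W)+\tfrac1{20}\dim W/Z\]
for every subspace $Z$ with $P\subseteq Z\subseteq W$. Then $H(\res\eta W\mid\res\eta P)=O(\lambda(d)^2)$.
\end{lem}

\begin{proof}
Let $\xi'$ be a copy of $\xi$ that lies in the same coset of $W$ and is conditionally independent of $\xi$ given this coset. Put $\zeta=(\xi-\xi')/P$, which lies in $W/P$. For $P\subseteq Z\subseteq W$, we have
\begin{equation}\label{zeta}
H(\zeta/Z)\geq H(\zeta/Z\mid\xi')=H(\xi/Z\mid\xi/W)\geq\tfrac1{20}\dim W/Z.
\end{equation}
In particular, the values of $\zeta$ span $W/P$, and they generate a lattice $\Gamma$ of full rank. Give the real dual of $W/P$ the Euclidean norm $|f|^2=\EE f(\zeta)^2$, and give $(W/P)\otimes\RR$ the dual norm. Taking an orthonormal basis of the annihilator of $Z/P$, we see that $\EE|\zeta/Z|^2=\dim W/Z$.

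Put $\tau^2=40\lambda(d)$ and choose $N\subseteq\Gamma$ as in~\eqref{HN}. Let $j$ be the rank of $\Gamma/N$. Inequality~\eqref{zeta} and Corollary~\ref{ent} give $j/20\leq j/40+1/64$, so $j=0$. Hence $\Gamma$ is $\tau$-dense and $\Gamma^*$ is $\tau^{-1}$-sparse.

If $y,y'\in Y$ agree on $P$, then $y-y'$ induces a form on $W/P$. Its values on $\zeta$ are integers of absolute value at most $8$, so it is an element of $\Gamma^*$ of norm at most $8$. Thus, given $\res\eta P$, the form $\res\eta W$ is a fixed form plus such an element of $\Gamma^*$. By Corollary~\ref{ent}, its conditional entropy is at most $64\lambda(d)\tau^2+1/64$.
\end{proof}

\begin{lem}\label{split}
Let $M\leq\End(V)$ be any monoid with a $\{0,\pm1,\pm2\}$-frame $(X,Y)$, and let $\m$ be a uniformly random element of $M$. Fix bases $x_1,\ldots,x_n\in X$ of $V$ and $y_1,\ldots,y_n\in Y$ of $V^*$. If $P\subseteq P'$ are subspaces with $\dim P'/P\leq d$, then there are subspaces $P\subseteq W\subseteq W'\subseteq P'$ such that
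\begin{multline*}
\sum_{j=1}^nH(\m x_j/W\mid\m x_j/P')+\sum_{i=1}^nH(\res{y_i\m}{W'}\mid\res{y_i\m}P)\\
\leq\tfrac1{10}n\dim W'/W+O(n\lambda(d)^2).
\end{multline*}
\end{lem}

\begin{proof}
Let $\iota$ be a uniformly random index independent of $\m$, and put $\xi=\m x_\iota$ and $\eta=y_\iota\m$. Conditioning on $\iota$ does not increase entropy. Hence the left-hand side is at most $n$ times
\begin{equation}\label{two}
H(\xi/W)-H(\xi/P')+H(\res\eta{W'})-H(\res\eta P).
\end{equation}
Choose $W$ between $P$ and $P'$ minimizing $H(\xi/W)+\frac1{20}\dim W$. Then choose $W'$ between $W$ and $P'$ minimizing $H(\res\eta{W'})-\frac1{20}\dim W'$. The minima exist because both functions take finitely many values.

By the choice of $W$, Lemma~\ref{spread} applies to $P\subseteq W$. By the choice of $W'$, it applies in $V^*$ to the annihilators $P'^\perp\subseteq W'^\perp$, with $\xi$ and $\eta$ interchanged. We obtain
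\[H(\res\eta W)-H(\res\eta P)=O(\lambda(d)^2),\qquad H(\xi/W')-H(\xi/P')=O(\lambda(d)^2).\]
Comparing $W$ with $W'$ in the two minimizations shows that $H(\xi/W)-H(\xi/W')$ and $H(\res\eta{W'})-H(\res\eta W)$ are each at most $\frac1{20}\dim W'/W$. The sum of these four differences is~\eqref{two}.
\end{proof}

We record the case $P=0$, $P'=V$. It gives subspaces $U\subseteq U'$ such that, with $D=\dim U'/U$,
\begin{equation}\label{first}
H(\m/U,\res\m{U'})\leq\tfrac1{10}nD+O(n\log^4n).
\end{equation}
The term $nD/10$ is absorbed by the following inequality. If $k,l,D\geq0$ have sum $n$ and $c\geq2$, then
\begin{equation}\label{quad}
kl\log c+\tfrac1{10}nD\leq\tfrac14n^2\log c-\tfrac16(k-l)^2-\tfrac1{15}nD.
\end{equation}
This holds because $4kl=(n-D)^2-(k-l)^2\leq n^2-nD-(k-l)^2$ and $\frac14\log c>\frac16$.

We can now prove the main result of this section.

\begin{thm}\label{main}
Let $M$ be a finite irreducible monoid of $n\times n$ rational matrices, with $n\geq2$ and apex $e$. Then
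\[\log|M|\leq\tfrac14n^2\log c+O(n\log^4n),\]
where $c=3$ if $\rk e=1$ and $eMe=\{0,e,-e\}$, and $c=2$ otherwise.
\end{thm}

\begin{proof}
If $c(M)=1.99$, then the result follows from Proposition~\ref{crude}. Otherwise $c(M)=c$, and $M$ has a frame by Lemma~\ref{frame}. Choose $U\subseteq U'$ as in~\eqref{first}, and put $k=\dim U$ and $l=\codim U'$. By Lemma~\ref{block}, at most $c^{kl}$ elements $m\in M$ share a given pair $(m/U,\res m{U'})$. Hence
\[\log|M|=H(\m)\leq kl\log c+\tfrac1{10}nD+O(n\log^4n),\]
and~\eqref{quad} completes the proof.
\end{proof}

\section{Examples}
This section shows that both constants in Theorem~\ref{main} are exact. The first construction is a variant of the lower bounds in~\cite{KR}, with an extra diagonal block that contributes a factorial.

\begin{prop}\label{ex1}
Let $n\geq2$, and let $T$ be $\{0,1\}$ or $\{0,\pm1\}$. There is an irreducible monoid of $n\times n$ matrices with entries in $T$ that contains $0$ and has at least $|T|^{\lfloor n^2/4\rfloor}\lceil n/2\rceil!$ elements. For $T=\{0,1\}$, it is aperiodic.
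\end{prop}

\begin{proof}
Put $k=\lfloor n/2\rfloor$ and $l=\lceil n/2\rceil$, and let $\varepsilon_1,\ldots,\varepsilon_l$ be the standard basis of $\Q^l$. The set
\[X=T^k\times\{t\varepsilon_j\mid t\in T,\ 1\leq j\leq l\}\subseteq T^n\]
contains the standard basis of $V$ and satisfies $TX\subseteq X$. Let $R$ be the set of matrices of rank at most one that map $X$ into itself. Let $F$ be the set of block matrices
\[\begin{bmatrix}0&\beta\\0&\delta\end{bmatrix},\]
where $\beta$ is any $k\times l$ matrix over $T$, and the $j$th column of the $l\times l$ matrix $\delta$ belongs to $\{0,\varepsilon_1,\ldots,\varepsilon_{j-1}\}$. Then $|F|=|T|^{kl}\,l!$.

The set $F$ is closed under multiplication, and its elements map $X$ into itself. Hence $M=R\cup F\cup\{1\}$ is a monoid. The columns of its elements lie in $X$, so their entries lie in $T$. It is irreducible because $R$ contains all the matrix units.

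The elements of $F$ are nilpotent. If $T=\{0,1\}$, then each $m\in R$ satisfies $m^2=\tr(m)m$ with $\tr m\in\{0,1\}$. So $M$ is aperiodic in this case.
\end{proof}

\begin{prop}\label{ex2}
For $n\geq3$, we have $s_0(n)\geq2^{\lfloor(n-1)^2/4\rfloor}\lceil(n-1)/2\rceil!$.
\end{prop}

\begin{proof}
Let $M$ be the monoid of Proposition~\ref{ex1} in dimension $n-1$, with $T=\{0,1\}$. Let $X$ and $Y$ be the sets of all columns and of all rows of its elements. They form a $\{0,1\}$-frame, and both contain $0$. Hence the sets
\[X'=\{\pm(x,1)\mid x\in X\}\quad\text{and}\quad Y'=\{\pm(2y,-1)\mid y\in Y\}\]
span $V$ and $V^*$. They are invariant under the matrices $m\oplus1$ with $m\in M$, and $y'(x')=\pm1$ for all $x'\in X'$ and $y'\in Y'$. Therefore
\[\{m\oplus1\mid m\in M\}\cup\{x'y'\mid x'\in X',\ y'\in Y'\}\]
is a monoid not containing $0$. It is irreducible because the matrices $x'y'$ span $\End(V)$.
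\end{proof}

Together with Theorem~\ref{main}, these examples determine the leading terms.

\begin{cor}\label{leading}
We have $\log s(n)=\frac14n^2\log3+O(n\log^4n)$. Both $\log s_{\mathrm{ap}}(n)$ and $\log s_0(n)$ are equal to $\frac14n^2\log2+O(n\log^4n)$.
\end{cor}

\section{Apexes of rank one and unambiguous automata}
From now on $T$ is $\{0,1\}$ or $\{0,\pm1\}$, and $c=|T|$. We show that the factorial in Proposition~\ref{ex1} is essentially the best possible. For this we need to know which linear forms can take only $c$ consecutive values on a dense subset of $T^k$. The first half of the following proof is the Fourier argument behind the inequalities of Hal\'asz~\cite{Hal} and of Ferber, Jain and Zhao~\cite{FJZ}.

\begin{lem}\label{dense}
Let $\Delta\geq1$, and let $Z\subseteq T^k$ have at least $c^k\exp(-\Delta)$ elements. Let $\mathcal F$ be a set of linear forms on $\Q^k$, each of which maps $Z$ into a translate of $T$. Then $\Q^k$ has a subspace $P$ of codimension $O(\Delta^3)$ such that $|\res{\mathcal F}P|\leq2k+1$.
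\end{lem}

\begin{proof}
Let $u$ be uniformly random in $T^k$, and let $\varphi(\theta)=\EE\exp(2\pi i\theta u_1)$. Since $|\varphi(\theta)|<1$ for $\theta\notin\Z$, there is an absolute constant $h\in\mathbb N$ with $\int_0^1|\varphi|^h\leq1/9$. Put $j_0=\lfloor\Delta\rfloor+1$ and $w=hj_0$. Call a sequence $f_1,\ldots,f_j\in\mathcal F$ \emph{wide} if every non-trivial linear combination of it has more than $w$ non-zero coefficients.

Suppose that there is a wide sequence of length $j=j_0$. Let $A$ be its $j\times k$ matrix, scaled to have integer entries. Deleting at most $w$ columns leaves a matrix of rank $j$. So $A$ has $h$ non-singular $j\times j$ submatrices $A_1,\ldots,A_h$ on disjoint sets of columns. Each map $\theta\mapsto A_s^{\mathsf T}\theta$ preserves the Haar measure of $(\RR/\Z)^j$. By Fourier inversion and H\"older's inequality, for every $b$ we have
\[\Pr(Au=b)\leq\int_{(\RR/\Z)^j}\prod_{s=1}^h\prod_{a=1}^j\bigl|\varphi\bigl((A_s^{\mathsf T}\theta)_a\bigr)\bigr|\,d\theta\leq\Bigl(\int_0^1|\varphi|^h\Bigr)^j\leq9^{-j}.\]
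As $A$ takes at most $c^j$ values on $Z$, we get $\exp(-\Delta)\leq3^{-j}$, a contradiction. Hence there is a wide sequence $f_1,\ldots,f_j$ with $0\leq j\leq\Delta$ that cannot be extended. Each $f\in\mathcal F$ is then congruent modulo $f_1,\ldots,f_j$ to a form $f'$ with at most $w$ non-zero coefficients. Fix such an $f'$ for each $f$.

For a set $I$ of coordinates, let $f'_I$ be obtained from $f'$ by deleting the coefficients in $I$. Call $f$ \emph{$I$-bad} if $f'_I$ is neither zero nor, up to sign, a coordinate function. In that case $f'_I(u)$ lies in any given translate of $T$ with probability at most $8/9$. Indeed, if $f'_I$ has two non-zero coefficients, then it takes at least $2c-1>c$ values as the two corresponding coordinates vary. If it has just one, say $\alpha\neq\pm1$, then $\alpha T$ is not a translate of $T$.

Suppose that $N$ forms $f\in\mathcal F$ are $I$-bad and that the corresponding $f'_I$ have disjoint supports. The values of $f_1,\ldots,f_j$ divide $Z$ into at most $3^\Delta$ parts, and every $f'$ maps each part into a translate of $T$. Conditioning on the coordinates in $I$ and using independence, we see that each part has probability at most $(8/9)^N$. Thus $\exp(-\Delta)\leq3^\Delta(8/9)^N$, and so $N\leq18\Delta$.

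Start with $I=\emptyset$ and repeat the following step $w$ times. Choose a maximal family of $I$-bad forms for which the $f'_I$ have disjoint supports, and add these supports to $I$. A step removes at least one coefficient from $f'_I$ for every $I$-bad $f$, and it creates no new bad forms. At the end, therefore, no form is $I$-bad and $|I|\leq18\Delta w^2=O(\Delta^3)$. Take $P$ to be the common kernel of $f_1,\ldots,f_j$ and the coordinates in $I$. On $P$, each $f\in\mathcal F$ agrees with zero or, up to sign, with a coordinate function.
\end{proof}

\begin{thm}\label{second}
Let $n\geq3$, and let $M\leq\End(V)$ be a monoid with a $T$-frame, not necessarily irreducible. Then
\[\log|M|\leq\tfrac14n^2\log c+\tfrac12n\log n+O\bigl(n(\log\log n)^4\bigr).\]
\end{thm}

\begin{proof}
We may assume that $n$ is large and that $|M|\geq c^{n^2/4}$. Let $(X,Y)$ be the frame, and let $\m$, $x_j$ and $y_i$ be as in Lemma~\ref{split}. A coset of a subspace $W$ contains at most $c^{\dim W}$ elements of $X$, because some elements of $Y$ restrict to a basis of $W^*$. The dual statement holds for $Y$. We use both without further comment.

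\smallskip
\emph{Step 1: most columns and rows lie in large classes.}
Choose $U\subseteq U'$ as in~\eqref{first}. Put $k=\dim U$, $l=\codim U'$ and $\overline\m=(\m/U,\res\m{U'})$. Renumber the bases so that $x_1,\ldots,x_l$ give a basis of $V/U'$ and $y_1,\ldots,y_k$ give a basis of $U^*$. Given $\overline\m$, the matrix $\m$ is determined by the $kl$ numbers $y_i\m x_j\in T$ with $i\leq k$ and $j\leq l$. Hence
\[\tfrac14n^2\log c\leq H(\m)\leq H(\overline\m)+kl\log c.\]
By~\eqref{first} and~\eqref{quad}, it follows that $D=O(\log^4n)$ and that $k$ and $l$ are both $n/2+O(\sqrt n\log^2n)$. In turn, $H(\overline\m)=O(n\log^4n)$, and so
\begin{equation}\label{full}
H(\m\mid\overline\m)\geq kl\log c-O(n\log^4n).
\end{equation}

Put $\Delta=\log^5n$. Partition $X$ into classes according to $x/U$, and call a class \emph{rich} if it has at least $c^k\exp(-\Delta)$ elements. Partition $Y$ according to $\res y{U'}$, and call a class \emph{rich} if it has at least $c^l\exp(-\Delta)$ elements. Let $\theta_j$ be the probability that the class of $\m x_j$ is not rich. Given $\overline\m$, the matrix $\m$ is determined by $\m x_1,\ldots,\m x_l$, and the classes of these vectors are known. Therefore
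\[H(\m\mid\overline\m)\leq\sum_{j=1}^lH(\m x_j\mid\m x_j/U)\leq\sum_{j=1}^l(k\log c-\Delta\theta_j).\]
Comparison with~\eqref{full} gives
\begin{equation}\label{poor}
\sum_{j=1}^l\theta_j=O(n/\log n).
\end{equation}
In particular, $X$ has a rich class. The dual statements hold for $y_1\m,\ldots,y_k\m$ and $Y$.

\smallskip
\emph{Step 2: on one side, the rich classes span little.}
We claim that the images in $V/U'$ of the rich classes of $X$ span a space of dimension at most $5\Delta$, or else the images in $U^*$ of the rich classes of $Y$ do.

Suppose not, and put $N=\lfloor5\Delta\rfloor+1$. Choose rich classes $X_1,\ldots,X_N$ of $X$ with representatives $u_a$ that are linearly independent modulo $U'$. Choose rich classes $Y_1,\ldots,Y_N$ of $Y$ with representatives $f_b$ that are linearly independent on $U$. For $x\in X_a$ and $y\in Y_b$, we have $(y-f_b)(x-u_a)=0$, that is,
\[f_b(x)+y(u_a)=y(x)+f_b(u_a).\]
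So the sumset $f_b(X_a)+Y_b(u_a)$ has at most $c<2c-1$ elements. Consequently, for every pair $(a,b)$, we have $|f_b(X_a)|<c$ or $|Y_b(u_a)|<c$.

Fix $a$, and suppose that the first alternative holds for $j$ values of $b$. Extend these $f_b$ to $k$ elements of $Y$ that give a basis of $U^*$. We obtain $|X_a|\leq(c-1)^jc^{k-j}$, whence $j\leq\Delta/\log(3/2)<5\Delta/2$. Dually, for fixed $b$ the second alternative holds for fewer than $5\Delta/2$ values of $a$. Thus $N^2\leq5N\Delta$, a contradiction.

Transposition interchanges $X$ with $Y$, and replaces $U\subseteq U'$ by $U'^\perp\subseteq U^\perp$. We may therefore assume that the claim holds for $X$.

\smallskip
\emph{Step 3: subspaces with few restrictions and few cosets.}
Fix a rich class $X_0$ of $X$. The forms $y_1,\ldots,y_k$ identify the coset of $U$ containing $X_0$ affinely with $\Q^k$, and they identify $X_0$ with a subset of $T^k$. Each $y\in Y$ becomes an affine function with linear part $\res yU$, and this linear part maps the subset into a translate of $T$. By Lemma~\ref{dense}, there is a subspace $P\subseteq U$ of codimension $O(\Delta^3)$ in $U$ with $|\res YP|\leq2n+1$. The span $U_0$ of $X_0-X_0$ has codimension at most $\Delta/\log c$ in $U$, so we may shrink $P$ and assume that $P\subseteq U_0$.

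Dually, a rich class of $Y$ gives a subspace $P'\supseteq U'$ with $\dim P'/U'=O(\Delta^3)$ and $|X/P'|\leq2n+1$. By Step~2, we may enlarge $P'$ and assume that it contains every rich class of $X$. Then $\dim P'/P\leq d$ for some integer $d=O(\Delta^3)$. For $j\leq l$, the vector $\m x_j/P'$ is non-zero with probability at most $\theta_j$, so its entropy is at most $\log2+\theta_j\log(2n+1)$. By~\eqref{poor},
\begin{equation}\label{cols}
\sum_{j=1}^lH(\m x_j/P')=O(n).
\end{equation}

\smallskip
\emph{Step 4: the restriction to $P$.}
Let $m\in M$. The map $x\mapsto mx/P'$ is constant on some subset of $X_0$ with at least $c^k\exp(-\Delta)/(2n+1)$ elements. This subset lies in a coset of $\{u\in U\mid mu\in P'\}$. Hence this subspace has codimension at most $\rho$ in $U$, where $\rho=O(\Delta)$ is an integer independent of $m$. It follows that $Q=P'+mU_0$ is spanned by $P'$ and at most $\rho$ differences of elements of $X$. So there are at most $(2n+1)^{2\rho}$ possibilities for $Q$.

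For each $Q$, fix elements $y\in Y$ that restrict to a basis of $Q^*$. There are at most $\dim P'+\rho$ of them. Since $mP\subseteq Q$, the map $\res mP$ is determined by the corresponding forms $\res{ym}P\in\res YP$. Thus
\begin{equation}\label{rows}
H(\res\m P)\leq(\dim P'+3\rho)\log(2n+1)=\tfrac12n\log n+O(n).
\end{equation}

\smallskip
\emph{Step 5: the quotient $P'/P$.}
Apply Lemma~\ref{split} to $P\subseteq P'$, obtaining $W\subseteq W'$. Put $k'=\dim W$, $l'=\codim W'$ and $D'=\dim W'/W$. Some of $x_1,\ldots,x_l$ give a basis of $V/P'$. Adding at most $d$ further vectors $x_j$, we obtain a basis $(x_j)_{j\in J}$ of $V/W'$, with $|J|=l'$. The matrix $\m$ is determined by $\res\m{W'}$ and the vectors $\m x_j$ with $j\in J$. Moreover,
\begin{align*}
H(\res\m{W'})&\leq H(\res\m P)+\sum_{i=1}^nH(\res{y_i\m}{W'}\mid\res{y_i\m}P),\\
H(\m x_j)&\leq H(\m x_j/P')+H(\m x_j/W\mid\m x_j/P')+k'\log c.
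\end{align*}
By~\eqref{cols}, we have $\sum_{j\in J}H(\m x_j/P')\leq O(n)+d\log(2n+1)=O(n)$. Adding the displayed inequalities, and using~\eqref{rows} and Lemma~\ref{split}, we get
\[H(\m)\leq\tfrac12n\log n+k'l'\log c+\tfrac1{10}nD'+O(n\lambda(d)^2).\]
Since $\lambda(d)^2=O((\log\log n)^4)$, the theorem follows from~\eqref{quad}.
\end{proof}

This completes the estimates announced in the introduction.

\begin{thm}\label{final}
For $n\geq3$, we have
\begin{align*}
\log s(n)&=\tfrac14n^2\log 3+\tfrac12n\log n+O\bigl(n(\log\log n)^4\bigr),\\
\log s_{\mathrm{ap}}(n)&=\tfrac14n^2\log 2+\tfrac12n\log n+O\bigl(n(\log\log n)^4\bigr).
\end{align*}
\end{thm}

\begin{proof}
The lower bounds follow from Proposition~\ref{ex1}, because $\log\lceil n/2\rceil!=\frac12n\log n-O(n)$. Let $M$ be finite and irreducible with apex $e$. If $\rk e\geq2$, then Theorem~\ref{main} applies with $c=2$, which is stronger than the first upper bound for large $n$. If $\rk e=1$, then $M$ has a $\{0,\pm1\}$-frame by Lemma~\ref{frame}, and Theorem~\ref{second} applies. If $M$ is aperiodic, then it has a $\{0,1\}$-frame, and Theorem~\ref{second} applies again.
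\end{proof}

An automaton is \emph{unambiguous} if each word labels at most one path between any two given states. Equivalently, its transition matrices generate, under ordinary multiplication, a monoid of matrices with entries in $\{0,1\}$.

\begin{cor}
The largest semigroup of $n\times n$ matrices with entries in $T$ has $|T|^{n^2/4}n^{n/2+o(n)}$ elements. In particular, the largest transition monoid of an unambiguous automaton with $n$ states has $2^{n^2/4}n^{n/2+o(n)}$ elements, and this remains true for strongly connected automata.
\end{cor}

\begin{proof}
Adjoin the identity. The columns and the rows of the elements of the resulting monoid form a $T$-frame, so Theorem~\ref{second} gives the upper bound. Proposition~\ref{ex1} gives the lower bound. The monoid constructed there contains the matrix units, so for $T=\{0,1\}$ its automaton is strongly connected.
\end{proof}

\begin{rmk}
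We have not determined the second term of $\log s_0(n)$. By Proposition~\ref{ex2} and Theorem~\ref{main}, it lies between $\frac12n\log n-O(n)$ and $O(n\log^4n)$. We also do not know whether the error terms in Theorem~\ref{final} can be reduced to $O(n)$.
\end{rmk}

\end{document}
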